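\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jn}{\langle\nabla\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\let\Re=\undefined\DeclareMathOperator{\Re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The scattering threshold for saturated Klein--Gordon equations]
{On the scattering threshold for saturated Klein--Gordon equations in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

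\begin{abstract}
We consider real-valued solutions of
$$u_{tt}-\Delta u+V'(u)=0$$
on $\R^2$, where $V(u)=\frac12u^2-\frac\beta4u^4+O(u^6)$ is non-negative and its attractive part saturates. Examples are the monodromy, logarithmic and $\log\cosh$ potentials used to model oscillons. These equations have no ground state. We prove that every solution with energy below $E_*=\frac2{3\beta}\|Q\|_2^2$ scatters, where $Q$ is the Townes soliton, and that $E_*$ is the exact threshold for uniform spacetime bounds. No symmetry is assumed. The virial functional loses its sign already at $\frac34E_*$. We cover the remaining range by a new inequality, which samples the solution at three times $\pi/3$ apart.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the long-time behaviour of real-valued solutions to
\begin{equation}\label{KG}
u_{tt}-\Delta u+V'(u)=0,\qquad (t,x)\in\R\times\R^2,
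\end{equation}
with data $\vec u(0)=(u(0),u_t(0))$ in $\cH:=H^1(\R^2)\times L^2(\R^2)$. The potential is smooth, even and non-negative, and
\begin{equation}\label{Taylor}
V(u)=\tfrac12u^2-\tfrac\beta4u^4+O(u^6)\quad\text{as }u\to0,\qquad\beta>0.
\end{equation}
We put $F(u):=\frac12u^2-V(u)$ and $f:=F'$, so that \eqref{KG} reads $u_{tt}-\Delta u+u=f(u)$. The energy and momentum
$$
E(u):=\int\tfrac12u_t^2+\tfrac12|\nabla u|^2+V(u)\,dx,\qquad P(u):=-\int u_t\nabla u\,dx
$$
are conserved. The nonlinearity is focusing and mass-critical at small amplitude. The following definition says in what sense it saturates.

\begin{definition}[Admissible potential]\label{D:adm}
A smooth even potential obeying \eqref{Taylor} is \emph{admissible} if $f'$ is bounded and, for all $u\in\R$,
\begin{equation}\label{adm}
f'(u)\ge0,\qquad V(u)\ge\frac{u^2}{2+\beta u^2},\qquad 4F(u)-uf(u)\ge\tfrac3{10}f(u)^2 .
\end{equation}
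\end{definition}

We check in Section~\ref{S:examples} that the following potentials are admissible:
\begin{equation}\label{examples}
\frac{(1+u^2)^\alpha-1}{2\alpha},\qquad \tfrac12\log(1+u^2),\qquad\log\cosh u,\qquad
\frac{\frac12m^2u^2+1-\cos u}{1+m^2},
\end{equation}
where $0<\alpha<1$ and $m^2\ge2$. The first family consists of the monodromy potentials of \cite{AEFFH}. The last gives the massive sine-Gordon equation.

Since $f$ is Lipschitz, any data in $\cH$ give a unique solution $\vec u\in C(\R;\cH)$, which depends continuously on the data. The question is whether this solution disperses.

\begin{definition}[Scattering]
A solution $u$ \emph{scatters} if there are solutions $\ell_\pm$ of the free equation $\ell_{tt}-\Delta\ell+\ell=0$ with $\|\vec u(t)-\vec\ell_\pm(t)\|_{\cH}\to0$ as $t\to\pm\infty$. We write $S_I(u):=\|u\|_{L^4(I\times\R^2)}$ and
$$
L(E):=\sup\{S_\R(u):\ u\text{ solves \eqref{KG} and }E(u)\le E\}.
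$$
\end{definition}

Finiteness of $S_\R(u)$ implies scattering; see Lemma~\ref{L:scatter}.

For focusing equations, the threshold for scattering is usually the energy of a ground state. Here there is none: by the Pohozaev identity, a static solution has $\int V(u)\,dx=0$ and so vanishes. Simulations nevertheless show localized oscillating states with extremely long lifetimes, called \emph{oscillons}; see \cite{GS}. Their small-amplitude limit is described by the ansatz $u\approx\lambda^{-1}\Re[e^{it}\psi(t/\lambda^2,x/\lambda)]$ with $\lambda\gg1$. It leads to the mass-critical Schr\"odinger equation
\begin{equation}\label{NLS}
2i\psi_s-\Delta\psi=\tfrac{3\beta}4|\psi|^2\psi,
\end{equation}
and $E(u)\approx\frac12\|\psi\|_2^2$. Let $Q$ be the Townes soliton, that is, the positive radial $H^1$ solution of $\Delta Q+Q^3=Q$. Then \eqref{NLS} has the solution $(\frac4{3\beta})^{1/2}e^{-is/2}Q$, which corresponds to the energy
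$$
E_*:=\frac2{3\beta}\|Q\|_{L^2}^2 .
$$
In the formal expansions of \cite{FFHL,FFHM}, this is the limiting energy of a planar oscillon as its amplitude tends to zero. Those expansions say nothing about large or irregular solutions, and they leave the following problem.

\begin{problem}\label{Prob}
Does every solution of \eqref{KG} with energy less than $E_*$ scatter?
\end{problem}

The closest earlier result is that of Killip, Stovall and Visan \cite{KSV} on the pure power $f(u)=\beta u^3$. Combined with Dodson's theorem \cite{Dodson}, it gives scattering below the static solution $\beta^{-1/2}Q$, whose energy is $\frac34E_*$. Mass-critical powers in other dimensions are treated in \cite{CGM,IIO}, and mass-supercritical nonlinearities in \cite{IMN}. For the planar cubic--quintic Schr\"odinger equation, scattering below the Townes mass is known \cite{Cheng}, but that equation conserves mass and \eqref{KG} does not.

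The Klein--Gordon results just mentioned rest on the positivity, at each fixed time, of a virial functional. In our setting this is
\begin{equation}\label{K}
K(u):=\int|\nabla u|^2-uf(u)+2F(u)\,dx .
\end{equation}
That approach cannot go beyond $\frac34E_*$. Indeed, the data $(\mu\beta^{-1/2}\lambda^{-1}Q(x/\lambda),0)$ have energy tending to $\frac34\mu^2E_*$ as $\lambda\to\infty$, and they have $K<0$ when $\mu>1$ and $\lambda$ is large. We know of no earlier scattering theorem that covers the energies between $\frac34E_*$ and $E_*$ for a potential of the form \eqref{Taylor}.

We solve Problem~\ref{Prob} for all admissible potentials.

\begin{theorem}[The scattering threshold]\label{T:main}
Let $V$ be admissible. Then $L(E)<\infty$ for every $E<E_*$. In particular, every solution of \eqref{KG} with energy less than $E_*$ scatters. Moreover, $L(E)\to\infty$ as $E\uparrow E_*$.
\end{theorem}

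\begin{remark}
The threshold is sharp in the sense of uniform spacetime bounds. We do not decide the fate of individual solutions with $E(u)\ge E_*$. Our result also leaves Problem~\ref{Prob} open for the massless sine-Gordon potential $1-\cos u$. It is not admissible: the best constant in the last inequality of \eqref{adm} is then $\frac1{10}$.
\end{remark}

The proof follows the concentration-compactness method of Kenig and Merle \cite{KM}. Its first half is the following reduction.

\begin{theorem}[Reduction to almost periodic solutions]\label{T:reduct}
Let $V$ be admissible and suppose that $L(E)=\infty$ for some $E<E_*$. Then there are a solution $u$ with $0<E(u)<E_*$ and $P(u)=0$, and a function $x:\R\to\R^2$, such that $\{\vec u(t,\cdot+x(t)):t\in\R\}$ is precompact in $\cH$.
\end{theorem}

Compactness can be lost here through very wide profiles, which do not come from a symmetry of \eqref{KG}. We control them by embedding solutions of \eqref{NLS}. This device was used by Killip, Kwon, Shao and Visan \cite{KKSV} for the generalized KdV equation, and in \cite{KSV} for the cubic Klein--Gordon equation; see also \cite{Nakanishi}.

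The second half is the new ingredient. It says that $K$ is positive on average up to the energy $E_*$.

\begin{theorem}[Time-averaged virial inequality]\label{T:virial}
Let $V$ be admissible and let $u$ solve \eqref{KG} with $E(u)\le E_*$. Then for all $T>0$,
$$
\int_0^TK(u(t))\,dt\ \ge\ \frac1{360}\int_0^T\|f(u(t))\|_{L^2_x}^2\,dt-C,
$$
where $C$ depends only on $V$.
\end{theorem}

The factor $\frac43$ is gained because $u$ cannot remain at the peak of its oscillation. To exploit this, we consider the three functions $u(t+\frac\pi3)$, $-u(t)$ and $u(t-\frac\pi3)$. For an oscillation of frequency one they sum to zero. For three numbers with sum zero, the mean fourth power is exactly $\frac32$ times the square of the mean square, and this produces the constant $E_*$. In general the sum is not zero, but it solves a forced Klein--Gordon equation. Its contribution is therefore controlled by $\|f(u)\|_2^2$, which the last condition in \eqref{adm} absorbs. No smallness of the amplitude is needed.

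Section~\ref{S:lemmas} collects linear and variational estimates, and Section~\ref{S:stab} contains the perturbation theory. Section~\ref{S:emb} treats wide profiles and proves the last assertion of Theorem~\ref{T:main}. Theorems~\ref{T:reduct} and~\ref{T:virial} are proved in Sections~\ref{S:reduct} and~\ref{S:virial}. They are combined in Section~\ref{S:rigid}.

\section{Notation and preliminary lemmas}\label{S:lemmas}

\subsection{Notation}
Implicit constants may depend on $V$. We write $\jn=(1-\Delta)^{1/2}$ and $a_+=\max(a,0)$. The free energy is $E_0(u):=\frac12\|\vec u\|_{\cH}^2$. Norms written $L^p$ without a subscript are taken over spacetime.

Replacing $u$ by $\beta^{1/2}u$ and $V$ by $\beta V(\beta^{-1/2}\,\cdot)$ preserves admissibility. So, except in Section~\ref{S:examples}, we take $\beta=1$. Put $\omega(s):=s/(2+s)$. Admissibility gives
\begin{gather}
0\le uf(u)\le4F(u)\le u^4,\qquad 2F(u)\le u^2\omega(u^2),\label{pointwise}\\
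|f'(u)|\lesssim u^2,\qquad |f(u)-u^3|\lesssim\min(|u|^3,|u|^5).\label{fbounds}
\end{gather}
As $\omega$ is concave, Jensen's inequality shows that on any measure space
\begin{equation}\label{Jensen}
\int2F(w)\le\Bigl(\int w^2\Bigr)\,\omega\Bigl(\int w^4\Big/\int w^2\Bigr)\qquad\text{for }w\ne0.
\end{equation}

\subsection{Variational estimates}
In terms of $E_*$, the sharp Gagliardo--Nirenberg inequality \cite{Weinstein} reads
\begin{equation}\label{GN}
\|w\|_{L^4_x}^4\le\frac4{3E_*}\|w\|_{L^2_x}^2\|\nabla w\|_{L^2_x}^2 .
\end{equation}

\begin{lemma}[Coercivity]\label{L:coercive}
If $\vec u\in\cH$ and $E(u)\le E_*$, then $\|u\|_{L_x^2}^2\le\frac{49}{24}E_*$ and $E_0(u)\lesssim E(u)$.
\end{lemma}

\begin{proof}
Since $V\ge0$, we have $\|u_t\|_2^2+\|\nabla u\|_2^2\le2E(u)$. We may assume $M:=\|u\|_2^2>0$. Put $\theta=2E_*/M$ and $\sigma=\|u\|_4^4/M$. By \eqref{GN}, $\|\nabla u\|_2^2\ge\frac38\theta\sigma M$. With \eqref{Jensen}, this gives
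$$
M\le2E(u)-\|\nabla u\|_2^2+\int2F(u)\,dx\le M\bigl(\theta-\tfrac38\theta\sigma+\omega(\sigma)\bigr).
$$
Hence $\theta(2+\sigma)(8-3\sigma)\ge16$. As $(2+\sigma)(8-3\sigma)\le\frac{49}3$, we get $\theta\ge\frac{48}{49}$, which is the first claim. Now \eqref{pointwise} and \eqref{GN} give $\int F(u)\,dx\lesssim\|\nabla u\|_2^2\lesssim E(u)$, and the second claim follows.
\end{proof}

\subsection{Linear estimates}
Let $\cG^+$ and $\cG^-$ be the retarded and advanced inverses of $\partial_t^2-\Delta+1$:
$$
\cG^\pm W(t)=\int_{\mp\infty}^t\frac{\sin((t-t')\jn)}{\jn}W(t')\,dt'.
$$
They commute with translations and Lorentz boosts. Given a spacelike plane $\Sigma$ with future $\Sigma^+$ and past $\Sigma^-$, we set
$$
\cG_\Sigma W:=\cG^+(1_{\Sigma^+}W)+\cG^-(1_{\Sigma^-}W).
$$
We write $\cG_\tau$ when $\Sigma=\{t=\tau\}$. If $\ell$ is the free solution with the same data as $u$ at time $\tau$, then Duhamel's formula is $u=\ell+\cG_\tau f(u)$.

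\begin{lemma}[Strichartz estimates; see \cite{Strichartz,KSV}]\label{L:Str}
We have $\|\cG^\pm W\|_{L^4}\lesssim\|W\|_{L^{4/3}}$. If $2<q\le\infty$ and $\frac1q+\frac1r=\frac12$, then
$$
\|e^{\pm it\jn}\phi\|_{L^q_tL^r_x}\lesssim\|\jn^{2/q}\phi\|_{L^2_x}.
$$
\end{lemma}

\subsection{A linear profile decomposition}
For $\phi\in L^2_x$ and $\lambda\ge1$, let
$$
\phi_\lambda(x):=\lambda^{-1}(P_{\le\lambda^{1/100}}\phi)(x/\lambda),
$$
where $P_{\le N}$ is a smooth Littlewood--Paley projection.

\begin{definition}[Profiles]
A \emph{profile} is a sequence of free solutions $\ell_n$ of the form $\ell_n\circ\Lambda_n=\Re(e^{it\jn}\phi_n)$, of one of the following two types.
\begin{itemize}
\item \emph{Compact}: $\Lambda_n$ is a spacetime translation and $\phi_n=\phi\in H^1_x$. In this case we set $\lambda_n=1$.
\item \emph{Wide}: $\phi_n=\phi_{\lambda_n}$ with $\phi\in L^2_x$ and $\lambda_n\to\infty$, and $\Lambda_n$ is the composition of a translation and a boost. The boosts converge as $n\to\infty$.
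\end{itemize}
The \emph{frame} of the profile is the affine map $\Phi_n(s,y):=\Lambda_n(\lambda_n^2s,\lambda_ny)$.
\end{definition}

For a wide profile, the energy and momentum of $\ell_n\circ\Lambda_n$ tend to $\frac12\|\phi\|_2^2$ and $0$. Also, $\ell_n(0)$ has Fourier support in two balls with radii tending to zero. The transformation law for energy and Bernstein's inequality therefore give
\begin{equation}\label{wide}
\lim_{n\to\infty}E_0(\ell_n)\ge\tfrac12\|\phi\|_2^2,\qquad\lim_{n\to\infty}\|\ell_n(0)\|_{L^4_x}=0 .
\end{equation}

The next lemma is the decomposition of \cite[\S5]{KSV}, written for the second-order equation. Property (iii) is the geometric form of the orthogonality of parameters.

\begin{lemma}[Linear profile decomposition, \cite{KSV}]\label{L:profile}
Let $\ell_n$ be real free solutions with bounded free energy. Along a subsequence, there is an at most countable family of profiles $\ell_n^j$ such that the decompositions $\ell_n=\sum_{j\le J}\ell_n^j+w_n^J$ have these properties.
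\begin{itemize}
\item[(i)] $\limsup_n\|w_n^J\|_{L^4}\to0$ as $J$ tends to the number of profiles.
\item[(ii)] For each $J$, the $\cH$ inner product of any two of $\ell_n^1,\dots,\ell_n^J,w_n^J$ tends to zero. If the $j$th profile is compact, then $(\ell_n-\ell_n^j)\circ\Lambda_n^j$ tends weakly to zero.
\item[(iii)] If $j\ne k$ and $B\subset\R^3$ is compact, then $|\Phi_n^j(B)\cap\Phi_n^k(B)|=o\bigl((\lambda_n^j\lambda_n^k)^2\bigr)$.
\end{itemize}
\end{lemma}

\section{Perturbation theory}\label{S:stab}

We formulate stability entirely in $L^4$, because this norm is Lorentz invariant.

\begin{lemma}[Stability]\label{L:stab}
For each $A>0$ there are $\eps_0,C_A>0$ with the following property. Let $I\ni\tau$ be an interval and let $u=\ell+\cG_\tau f(u)$ be a solution of \eqref{KG}. If
$$
S_I(\tilde u)\le A\quad\text{and}\quad S_I\bigl(\tilde u-\ell-\cG_\tau f(\tilde u)\bigr)\le\eps\le\eps_0,
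$$
then $S_I(u-\tilde u)\le C_A\eps$.
\end{lemma}

\begin{proof}
By time reversal, we may suppose $\tau=\inf I$. Fix a small $\eta$ and split $I$ into $O(1+A^4\eta^{-4})$ consecutive intervals $I_k$ with $S_{I_k}(\tilde u)\le\eta$. The function $a_k(t):=S_{I_k\cap(-\infty,t]}(u-\tilde u)$ is finite and continuous, since $H^1_x\subset L^4_x$. By Lemma~\ref{L:Str} and \eqref{fbounds},
$$
a_k(t)\le\eps+C\sum_{i\le k}\bigl(\eta^2+a_i(t)^2\bigr)a_i(t).
$$
Induction on $k$ and a continuity argument give $a_k\lesssim_k\eps$, if $\eps_0$ is small enough.
\end{proof}

Taking $\tilde u=0$ gives the small data theory:
\begin{equation}\label{small}
S_I(u)\lesssim S_I(\ell)\quad\text{whenever $S_I(\ell)$ is sufficiently small.}
\end{equation}
By Lemmas~\ref{L:coercive} and~\ref{L:Str}, it follows that $L(E)<\infty$ for small $E$.

\begin{lemma}[Spacetime bounds imply scattering]\label{L:scatter}
If $E(u)\le E_*$ and $S_\R(u)<\infty$, then $u$ scatters.
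\end{lemma}

\begin{proof}
For a compact interval $I$, let $X(I):=\|u\|_{L^{5/2}_tL^{10}_x(I\times\R^2)}$. H\"older's inequality gives
$$
\|f(u)\|_{L^1_tL^2_x(I\times\R^2)}\lesssim\|u\|_{L^3_tL^6_x(I\times\R^2)}^3\le S_I(u)^{4/3}X(I)^{5/3}.
$$
So Lemmas~\ref{L:coercive} and~\ref{L:Str} give $X(I)\lesssim1+S_I(u)^{4/3}X(I)^{5/3}$. By continuity, $X(I)\lesssim1$ whenever $S_I(u)$ is small. Hence $f(u)\in L^1_tL^2_x(\R\times\R^2)$, and Duhamel's formula yields the asymptotic states.
\end{proof}

\section{Embedding NLS inside Klein--Gordon}\label{S:emb}

We use the following result, stated in the normalization \eqref{NLS}.

\begin{theorem}[Dodson, \cite{Dodson}]\label{T:Dodson}
Every $L^2_x$ solution of \eqref{NLS} with $\|\psi\|_{L^2_x}^2<2E_*$ is global and belongs to $L^4(\R\times\R^2)$.
\end{theorem}

Given $\lambda_n\to\infty$, define
$$
(\cT_n\psi)(t,x):=\lambda_n^{-1}e^{it}\psi(t/\lambda_n^2,x/\lambda_n).
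$$
The map $\cT_n$ is an isometry of $L^4$, and $\lambda_n^{-2}\cT_n$ is an isometry of $L^{4/3}$. The following theorem is a variant of \cite[\S6]{KSV}. We prove it because $f$ is not a pure power and because we need to identify the limit.

\begin{theorem}[Wide profiles]\label{T:emb}
Let $\ell_n$ be a wide profile with $\|\phi\|_2^2<2E_*$, and let $U_n$ solve \eqref{KG} with $\vec U_n(0)=\vec\ell_n(0)$. Then there is a solution $\psi\in L^4$ of \eqref{NLS} such that, along a subsequence,
$$
\|U_n\circ\Lambda_n-\Re\cT_n\psi\|_{L^4}\to0 .
$$
If every $\Lambda_n$ is the identity, then $\psi(0)=\phi$.
\end{theorem}

We begin with the linear equation. Let
$$
\cD^\pm h(s):=\frac1{2i}\int_{\mp\infty}^se^{-i(s-s')\Delta/2}h(s')\,ds'.
$$

\begin{lemma}[Convergence of the linear flows]\label{L:linear}
For $\phi\in L^2_x$ and $h\in L^{4/3}$, the following sequences tend to zero in $L^4$:
$$
e^{it\jn}\phi_{\lambda_n}-\cT_n(e^{-is\Delta/2}\phi),\qquad
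\cG^\pm(\lambda_n^{-2}\cT_nh)-\cT_n\cD^\pm h,\qquad
\cG^\pm(\lambda_n^{-2}e^{2it}\cT_nh).
$$
\end{lemma}

\begin{proof}
The Strichartz estimates for the two equations show that all these operators are bounded uniformly in $n$. So we may assume that the spatial Fourier transforms of $\phi$ and $h$ lie in $C_c^\infty(\R^2)$ and $C_c^\infty(\R\times\R^2)$. Write $\lambda=\lambda_n$ and $\Omega=(1-\lambda^{-2}\Delta)^{1/2}$.

The first claim says that $e^{is\lambda^2(\Omega-1)}\phi\to e^{-is\Delta/2}\phi$ in $L^4$. The symbol of $\lambda^2(\Omega-1)$ converges smoothly to $\frac12|\xi|^2$ on compact sets. This gives convergence for $s$ in bounded intervals. By stationary phase, it also gives the bound $O((1+|s|)^{-1})$ in $L^\infty_y$, uniformly for large $n$. The fourth power of the $L^4_y$ norm is thus $O((1+|s|)^{-2})$, and the first claim follows.

Next let $k\in\{1,3\}$. In the variables $s=t/\lambda^2$ and $y=x/\lambda$,
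$$
\lambda\,\cG^\pm\bigl(\lambda^{-2}e^{i(k-1)t}\cT_nh\bigr)
=\sum_{\iota=\pm1}\frac{\iota}{2i}\int_{\mp\infty}^se^{i\iota(s-s')\lambda^2\Omega}\,e^{ik\lambda^2s'}\,\Omega^{-1}h(s')\,ds'.
$$
If $(k,\iota)\ne(1,1)$, then $|k-\iota\Omega|\ge1$ on the Fourier support of $h$ for large $n$. An integration by parts in $s'$, followed by Minkowski's inequality and Lemma~\ref{L:Str}, shows that such a term is $O(\lambda^{-2})$ in $L^4$. The term with $(k,\iota)=(1,1)$ equals $e^{i\lambda^2s}\cD^\pm h+o(1)$ in $L^4$. This follows from the first claim applied to each $h(s')$, Minkowski's inequality and dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:emb}]
The plane $\Sigma_n:=\Lambda_n^{-1}\{t=0\}$ has the form $\{t=a_n+v_n\cdot x\}$ with $|v_n|<1$. Pass to a subsequence so that $a_n/\lambda_n^2\to s_0\in[-\infty,\infty]$. In the variables $(s,y)$, the indicator of $\Sigma_n^\pm$ then converges almost everywhere to that of $\{\pm(s-s_0)>0\}$.

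By the local theory for \eqref{NLS} and Theorem~\ref{T:Dodson}, there is a global solution $\psi\in L^4$ of
$$
\psi(s)=e^{-is\Delta/2}\phi+\frac1{2i}\int_{s_0}^se^{-i(s-s')\Delta/2}\,\tfrac34|\psi|^2\psi\,ds'.
$$
Let $\tilde u_n=\Re\cT_n\psi$. By \eqref{fbounds},
$$
\|f(\tilde u_n)-\tilde u_n^3\|_{L^{4/3}}\lesssim\bigl\|\min(|\psi|^3,\lambda_n^{-2}|\psi|^5)\bigr\|_{L^{4/3}}\to0 .
$$
Moreover,
$$
\tilde u_n^3=\lambda_n^{-2}\Re\Bigl[\tfrac34\cT_n(|\psi|^2\psi)+\tfrac14e^{2it}\cT_n(\psi^3)\Bigr].
$$
Lemma~\ref{L:linear} and the convergence of the indicators now give
$$
\bigl\|\tilde u_n-\ell_n\circ\Lambda_n-\cG_{\Sigma_n}f(\tilde u_n)\bigr\|_{L^4}\to0 .
$$
Composition with $\Lambda_n^{-1}$ preserves $L^4$ norms and turns $\cG_{\Sigma_n}$ into $\cG_0$. The theorem follows from Lemma~\ref{L:stab}, applied to $\tilde u_n\circ\Lambda_n^{-1}$.
\end{proof}

\begin{proof}[Proof that $L(E)\to\infty$ as $E\uparrow E_*$]
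For $0<\mu<1$, let $\psi_\mu$ solve \eqref{NLS} with data $\phi=\mu(\frac43)^{1/2}Q$. Apply Theorem~\ref{T:emb} with $\Lambda_n$ the identity. Then $E(U_n)\to\mu^2E_*$. By the Riemann--Lebesgue lemma, $S_\R(U_n)^4\to\frac38\|\psi_\mu\|_{L^4}^4$. Hence
$$
L(E)^4\ge\tfrac38\|\psi_\mu\|_{L^4}^4\qquad\text{for all }E>\mu^2E_* .
$$
As $\mu\uparrow1$, the solutions $\psi_\mu$ converge to $(\frac43)^{1/2}e^{-is/2}Q$ in $L^4$ on compact time intervals. Therefore $\|\psi_\mu\|_{L^4}\to\infty$.
\end{proof}

\section{Reduction to almost periodic solutions}\label{S:reduct}

In this section we prove Theorem~\ref{T:reduct}. Let $E_c:=\sup\{E:L(E)<\infty\}$. By \eqref{small} and the hypothesis of the theorem, $0<E_c<E_*$.

\begin{proposition}[Palais--Smale condition modulo translations]\label{P:PS}
Let $u_n$ be solutions of \eqref{KG} such that $\limsup_nE(u_n)\le E_c$ and
\begin{equation}\label{blowup}
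S_{[0,\infty)}(u_n)\to\infty,\qquad S_{(-\infty,0]}(u_n)\to\infty .
\end{equation}
Then a subsequence of $\vec u_n(0)$ converges in $\cH$ after spatial translations.
\end{proposition}

\begin{proof}
Let $\ell_n$ be the free solution with data $\vec u_n(0)$. By Lemma~\ref{L:coercive}, we may apply Lemma~\ref{L:profile}. We pass to diagonal subsequences without comment. For a compact profile, write
$$
\ell_n^j(t,x)=\ell^j(t-t_n^j,x-x_n^j).
$$
We may assume that $t_n^j$ converges in $[-\infty,\infty]$.

We claim that for each $j$,
\begin{equation}\label{decouple}
E(u_n)=E\bigl(\vec\ell_n^j(0)\bigr)+E\bigl(\vec u_n(0)-\vec\ell_n^j(0)\bigr)+o(1).
\end{equation}
For the free energy, this is property (ii). It remains to consider $\int F$. If the profile is wide, or compact with $|t_n^j|\to\infty$, then $\|\ell_n^j(0)\|_{L^4_x}\to0$ by \eqref{wide} or by dispersion. In that case \eqref{fbounds} suffices. Otherwise we use the weak convergence in (ii) and the Brezis--Lieb lemma \cite{BL}. This proves \eqref{decouple}. Energies are non-negative, so
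$$
e_j:=\lim_nE\bigl(\vec\ell_n^j(0)\bigr)\le E_c .
$$

\medskip
\noindent{\bf Case I.} Some compact profile has $e_j=E_c$.

By \eqref{decouple} and Lemma~\ref{L:coercive}, $\vec u_n(0)-\vec\ell_n^j(0)\to0$ in $\cH$. If $t_n^j\to\pm\infty$, then the $L^4$ norm of $\ell_n$ on the half-space $\{\mp t>0\}$ tends to zero. By \eqref{small}, this contradicts \eqref{blowup}. Hence $t_n^j$ has a finite limit, and $\vec u_n(0,\cdot+x_n^j)$ converges.

\medskip
\noindent{\bf Case II.} Every compact profile has $e_j<E_c$.

We show that this is impossible. Let $U_n^j$ solve \eqref{KG} with data $\vec\ell_n^j(0)$. We claim that there are $\Psi^j\in L^4$ with
\begin{equation}\label{conc}
\bigl\|\bigl(\lambda_n^j|U_n^j\circ\Phi_n^j|-|\Psi^j|\bigr)_+\bigr\|_{L^4}\to0 .
\end{equation}

For a wide profile, \eqref{wide} gives $\|\phi^j\|_2^2\le2e_j<2E_*$, so \eqref{conc} follows from Theorem~\ref{T:emb}.

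For a compact profile, the functions $W_n:=U_n^j\circ\Phi_n^j$ are bounded in $L^4$ for large $n$, because $e_j<E_c$. They satisfy $W_n=\ell^j+\cG_{\tau_n}f(W_n)$ with $\tau_n=-t_n^j$. Let $I$ be the interval between $\tau_m$ and $\tau_n$. As $m,n\to\infty$ we have $S_I(\ell^j)\to0$, and so $S_I(W_m)\to0$ by \eqref{small}. Thus
$$
\bigl\|W_m-\ell^j-\cG_{\tau_n}f(W_m)\bigr\|_{L^4}\lesssim S_I(W_m)^3\to0 .
$$
By Lemma~\ref{L:stab}, $W_n$ is a Cauchy sequence in $L^4$. This proves \eqref{conc}.

Approximating each $\Psi^j$ by bounded functions of compact support, we deduce from \eqref{conc} and (iii) that
\begin{equation}\label{orth}
\|U_n^jU_n^k\|_{L^2}\to0\qquad\text{for }j\ne k .
\end{equation}
By (ii), $\sum_j\lim_nE_0(\ell_n^j)<\infty$. So \eqref{small} gives $\limsup_nS_\R(U_n^j)^2\lesssim\lim_nE_0(\ell_n^j)$ for all but finitely many $j$. Together with \eqref{orth}, this shows that
$$
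\tilde u_n^J:=\sum_{j\le J}U_n^j+w_n^J
$$
obeys $\limsup_nS_\R(\tilde u_n^J)\le A$, with $A$ independent of $J$.

Finally,
$$
\tilde u_n^J-\ell_n-\cG_0f(\tilde u_n^J)=\cG_0\Bigl[\sum_{j\le J}f(U_n^j)-f(\tilde u_n^J)\Bigr].
$$
By \eqref{fbounds}, the expression in brackets is bounded pointwise by
$$
C_J\sum_{j\ne k}|U_n^j|\,|U_n^k|^2+C|w_n^J|\bigl(|\tilde u_n^J|^2+|w_n^J|^2\bigr).
$$
By (i) and \eqref{orth}, this is as small as we wish in $L^{4/3}$, if first $J$ and then $n$ are taken large. Lemma~\ref{L:stab} now shows that $S_\R(u_n)$ is bounded, contrary to \eqref{blowup}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:reduct}]
By the definition of $E_c$ and continuous dependence, there are solutions $u_n$ with $C_c^\infty$ data such that $\limsup_nE(u_n)\le E_c$ and $S_\R(u_n)\to\infty$.

Each $u_n$ is smooth and has compact support on every spacelike plane. By the divergence theorem, $(E(u_n),P(u_n))$ therefore transforms as a vector under boosts. Also $|P(u_n)|<E(u_n)$, because $V(u)>0$ for $u\ne0$. The boost with velocity $P(u_n)/E(u_n)$ makes the momentum zero, does not increase the energy, and preserves $S_\R$. We may thus assume $P(u_n)=0$. After time translations, we may also assume \eqref{blowup}.

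By Proposition~\ref{P:PS}, translates of $\vec u_n(0)$ converge along a subsequence. Let $u$ be the solution with the limiting data. Then $E(u)\le E_c$ and $P(u)=0$. By Lemma~\ref{L:stab} and \eqref{blowup},
$$
S_{[0,\infty)}(u)=S_{(-\infty,0]}(u)=\infty .
$$
In particular, $E(u)>0$. Proposition~\ref{P:PS} applies to $u(\cdot+t_n)$ for any sequence $t_n$. Hence the orbit of $u$ is precompact modulo translations.
\end{proof}

\section{The time-averaged virial inequality}\label{S:virial}

This section is devoted to Theorem~\ref{T:virial}. Fix a solution $u$ with $E:=E(u)\le E_*$. By Lemma~\ref{L:coercive}, $\vec u(t)$ is bounded in $\cH$. Set
$$
M(t):=\|u(t)\|_{L_x^2}^2,\qquad N(t):=\|f(u(t))\|_{L_x^2}^2,\qquad h:=\pi/3 .
$$
For a function $a$ of time, define
$$
\cA a(t):=\frac{a(t+h)+a(t)+a(t-h)}3,\qquad \cC a(t):=\frac{a(t+h)-a(t)+a(t-h)}3 .
$$
At a given time $t$, let
$$
u_1=u(t+h),\quad u_2=-u(t),\quad u_3=u(t-h),\quad c=\cC u(t),\quad y_j=u_j-c .
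$$
Then $y_1+y_2+y_3=0$. A bar will denote the mean over $j=1,2,3$. Thus
$$
\overline{u_j^2}=\overline{y_j^2}+c^2,\qquad
\overline{|\nabla u_j|^2}=\overline{|\nabla y_j|^2}+|\nabla c|^2,\qquad
\overline{f(u_j)}=\cC f(u),
$$
where the last identity holds because $f$ is odd.

By \eqref{adm} and the convexity of $F$,
\begin{align*}
u_jf(u_j)-2F(u_j)&\le2F(u_j)-\tfrac3{10}f(u_j)^2\\
&\le2F(y_j)+2cf(u_j)-\tfrac3{10}f(u_j)^2 .
\end{align*}
Averaging over $j$ and integrating in $x$, we obtain
\begin{equation}\label{split}
\cA[K(u)]\ \ge\ X+Y+\tfrac3{10}\cA N,
\end{equation}
where
$$
X:=\int\overline{|\nabla y_j|^2}-\overline{2F(y_j)}\,dx,\qquad
Y:=\int|\nabla c|^2-2c\,\cC f(u)\,dx .
$$
We estimate $X$ by means of \eqref{GN}, and $Y$ by means of the equation. For $X$ we need a substitute for conservation of mass. Let
$$
g(s):=\tfrac23\sin\bigl(2(h-|s|)\bigr)\,1_{[-h,h]}(s).
$$
Then $g\ge0$ and $\int g=1$. Computing the jumps of $g'$ at $0$ and $\pm h$ shows that
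\begin{equation}\label{g}
g*(a''+4a)=4\cA a\qquad\text{for all }a\in C^2(\R).
\end{equation}

\begin{lemma}[The averaged mass]\label{L:mass}
We have $\cA M=E+g*\delta$, where the function $\delta(t)$ obeys $\delta_+^2\le\frac3{10}E_*N$.
\end{lemma}

\begin{proof}
The equation gives
$$
\tfrac12M''=\|u_t\|_2^2-\|\nabla u\|_2^2-M+\int uf(u)\,dx .
$$
Eliminating $\|u_t\|_2^2$ by conservation of energy, we find
$$
M''+4M=4E+4\delta,\qquad\delta:=\int F(u)+\tfrac12uf(u)-|\nabla u|^2\,dx .
$$
The identity follows from \eqref{g}.

To bound $\delta$, we may assume $M>0$. Put $\theta=2E_*/M$, so that $\theta\ge\frac{48}{49}$ by Lemma~\ref{L:coercive}. By \eqref{GN} and \eqref{pointwise},
$$
\delta\le\tfrac12\int uf(u)\,dx-\bigl(\tfrac38\theta-\tfrac14\bigr)\int u^4\,dx\le\tfrac38(2-\theta)\int uf(u)\,dx .
$$
Now $0\le\int uf(u)\,dx\le(MN)^{1/2}$, and $(2-\theta)_+^2/\theta$ is non-increasing. Hence
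$$
\delta_+^2\le\frac9{32}\,\frac{(2-\theta)_+^2}{\theta}\,E_*N\le\frac9{32}\cdot\frac{2500}{49\cdot48}\,E_*N\le\frac3{10}E_*N .\qedhere
$$
\end{proof}

\begin{lemma}[The oscillating part]\label{L:X}
At every time, $X\ge-\frac3{40}\,g*N$.
\end{lemma}

\begin{proof}
Let $b:=(\overline{y_j^2})^{1/2}$ and $m:=\|b\|_2^2$. We may assume $m>0$. Since $y_1+y_2+y_3=0$, we have $\sum y_j^4=\frac12(\sum y_j^2)^2$. Thus
$$
\overline{y_j^4}=\tfrac32b^4,\qquad\text{and also}\qquad|\nabla b|^2\le\overline{|\nabla y_j|^2}.
$$
Put $\sigma:=m^{-1}\int\overline{y_j^4}\,dx$ and $\eta:=\omega(\sigma)\in(0,1)$. Applying \eqref{GN} to $b$ gives
$$
\int\overline{|\nabla y_j|^2}\,dx\ge\tfrac12E_*\sigma=E_*\frac\eta{1-\eta}\ge E_*(\eta+\eta^2).
$$
On the other hand, \eqref{Jensen} on $\R^2\times\{1,2,3\}$ gives
$$
\int\overline{2F(y_j)}\,dx\le m\eta .
$$
By Lemma~\ref{L:mass}, $m\le\cA M\le E_*+g*\delta_+$. Therefore
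$$
X\ge E_*\eta^2-\eta\,(g*\delta_+)\ge-\frac{(g*\delta_+)^2}{4E_*}\ge-\frac{g*(\delta_+^2)}{4E_*}\ge-\frac3{40}\,g*N,
$$
where we used that $g$ is a probability density.
\end{proof}

\begin{lemma}[The defect]\label{L:Y}
For all $T>0$, we have $\int_0^TY\,dt\ge-\frac29\int_0^TN\,dt-O(1)$.
\end{lemma}

\begin{proof}
The operator $\cC$ is the Fourier multiplier in time with symbol $d(\tau)/3$, where
$$
d(\tau):=2\cos(\pi\tau/3)-1=1-4\sin^2(\pi\tau/6).
$$
Let $p:=|\xi|^2+1-\tau^2$. We claim that for all $(\tau,\xi)$,
\begin{equation}\label{symbol}
d(\tau)^2\,(2p-|\xi|^2)\le2p^2 .
\end{equation}
We may assume $\tau\ge0$.

If $\tau\le1$, concavity gives $\frac\tau2\le\sin\frac{\pi\tau}6\le\frac12$. So $0\le d\le1-\tau^2\le p$ and $d\le1$. Hence $d^2\le p$, and \eqref{symbol} follows.

If $\tau>1$, put $\kappa=\tau^2-1$. Then $2p-|\xi|^2=p-\kappa\le p^2/(4\kappa)$, so it is enough to show $d^2\le8\kappa$. Now $|\sin\frac{\pi\tau}6|\le\frac\tau2$, which gives $d\ge-\kappa$. Also $d\le0$ when $\tau\le5$, and $d\le1\le\kappa$ when $\tau\ge5$. Thus $|d|\le\min(\kappa,3)$ and $d^2\le3\kappa$. This proves \eqref{symbol}.

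Choose $\chi\in C_c^\infty((-1,T+1))$ equal to one on $[0,T]$, with $\|\chi\|_{C^2}\lesssim1$. Let $v=\chi u$ and
$$
W:=v_{tt}-\Delta v+v=\chi f(u)+2\chi'u_t+\chi''u .
$$
Then $v\in H^1(\R^3)$, $W\in L^2(\R^3)$ and $\hat W=p\hat v$. By Plancherel's theorem and \eqref{symbol},
$$
\iint|\nabla\cC v|^2-2\,\cC v\,\cC W\,dx\,dt=-\frac19\iint d^2(2p-|\xi|^2)|\hat v|^2\,d\xi\,d\tau\ge-\frac29\|W\|_{L^2}^2 .
$$
For $h\le t\le T-h$, the spatial integral on the left equals $Y(t)$. For $0\le t\le T$, we have $\|W(t)\|_2^2=N(t)$. The remaining times contribute $O(1)$, because $\vec u$ is bounded in $\cH$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:virial}]
The functions $K(u(t))$ and $N(t)$ are bounded. So applying $\cA$, or convolving with $g$, changes their integrals over $[0,T]$ by $O(1)$. We integrate \eqref{split} and use Lemmas~\ref{L:X} and~\ref{L:Y} to get
$$
\int_0^TK(u)\,dt\ge\Bigl(\frac3{10}-\frac3{40}-\frac29\Bigr)\int_0^TN\,dt-O(1)=\frac1{360}\int_0^TN\,dt-O(1).\qedhere
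$$
\end{proof}

\section{Exclusion of almost periodic solutions}\label{S:rigid}

It remains to prove the first assertion of Theorem~\ref{T:main}. Suppose it fails, and let $u$ and $x(t)$ be given by Theorem~\ref{T:reduct}. We may assume $x(0)=0$. The next lemma is the usual localized virial argument; compare \cite{IMN,KM,KSV}.

\begin{lemma}\label{L:mean}
We have $\frac1T\int_0^TK(u(t))\,dt\to0$ as $T\to\infty$.
\end{lemma}

\begin{proof}
Let $\eps$ be small compared with $E:=E(u)$. By compactness, there is $R\ge1$ such that
$$
\int_{|x-x(t)|>R}u_t^2+|\nabla u|^2+u^2\,dx\le\eps\qquad\text{for all }t .
$$
The quantity $\rho:=R+\sup_{[0,T]}|x(t)|$ is finite, since $\vec u([0,T])$ is compact in $\cH$. Let $\chi_\rho(x)=\chi(x/\rho)$, where $\chi\in C_c^\infty(\R^2)$ equals one on the unit ball. With $e$ denoting the energy density, set
$$
Z_1(t):=\int\chi_\rho\,x\,e\,dx,\qquad Z_2(t):=\int\chi_\rho\,u_t\,(x\cdot\nabla u+u)\,dx .
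$$
Differentiating and integrating by parts gives, for $0\le t\le T$,
$$
Z_1'=P(u)+O(\eps)=O(\eps),\qquad Z_2'=-K(u)+O(\eps).
$$
The error terms here are integrals over $\{|x|\ge\rho\}$ of expressions bounded by a multiple of $u_t^2+|\nabla u|^2+u^2$.

Now $Z_1(t)=E\,x(t)+O(R+\eps\rho)$. Hence $E(\rho-R)\lesssim R+\eps\rho+\eps T$, and so $\rho\lesssim_ER+\eps T$. Since $|Z_2|\lesssim\rho$, we conclude that
$$
\Bigl|\int_0^TK(u)\,dt\Bigr|\lesssim_ER+\eps T .
$$
Divide by $T$, let $T\to\infty$, and then let $\eps\to0$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{T:main}]
By Lemma~\ref{L:mean} and Theorem~\ref{T:virial}, there are times $t_n$ with
$$
\int_{t_n}^{t_n+1}\|f(u(t))\|_2^2\,dt\to0 .
$$
Along a subsequence, $\vec u(t_n,\cdot+x(t_n))$ converges in $\cH$. Let $v$ be the solution with the limiting data. Then $E(v)=E(u)>0$. By continuous dependence, $f(v)=0$ on $[0,1]\times\R^2$. But $f$ is non-decreasing and $f(u)\sim u^3$ near zero, so $f$ vanishes only at the origin. Thus $v=0$ on $[0,1]\times\R^2$, which contradicts $E(v)>0$.

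Hence $L(E)<\infty$ for all $E<E_*$, and scattering follows from Lemma~\ref{L:scatter}.
\end{proof}

\section{Examples}\label{S:examples}

We now verify that the potentials \eqref{examples} are admissible.

\begin{lemma}[Concave saturation]
Suppose that $V(0)=0$ and $V'(u)=u/(1+\zeta(u^2))$, where $\zeta$ is smooth, non-decreasing and concave on $[0,\infty)$, with $\zeta(0)=0$ and $\zeta'(0)=\beta>0$. Then $V$ is admissible.
\end{lemma}

\begin{proof}
Fix $s=u^2>0$, and put $\sigma=\zeta(s)$ and $z=\sigma/(1+\sigma)$. Then $f(u)=uz$. Since $0\le s\zeta'(s)\le\sigma$,
$$
0\le f'(u)=z+\frac{2s\zeta'(s)}{(1+\sigma)^2}\le\frac32 .
$$
Next, $\zeta(r)\le\beta r$ gives
$$
2V(u)=\int_0^s\frac{dr}{1+\zeta(r)}\ge\frac{\log(1+\beta s)}\beta\ge\frac{2s}{2+\beta s}.
$$
Finally, $\zeta(r)\ge r\sigma/s$ for $0\le r\le s$. Therefore
\begin{align*}
4F-uf&=2\int_0^s\frac{\zeta(r)\,dr}{1+\zeta(r)}-sz\ \ge\ \frac s\sigma\bigl[2\sigma-2\log(1+\sigma)-\sigma z\bigr]\\
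&=\frac s\sigma\sum_{n\ge3}\Bigl(1-\frac2n\Bigr)z^n\ \ge\ \frac s\sigma\cdot\frac{z^3}{3(1-z)}=\frac13f^2 .\qedhere
\end{align*}
\end{proof}

The choice $\zeta(s)=(1+s)^{1-\alpha}-1$ with $0\le\alpha<1$ gives the first two entries of \eqref{examples}, with $\beta=1-\alpha$. The choice
$$
\zeta(s)=\sqrt s\coth\sqrt s-1=\sum_{n\ge1}\frac{2s}{s+n^2\pi^2}
$$
gives $\log\cosh u$, with $\beta=\frac13$.

For the massive sine-Gordon potential, let $\mu=1+m^2\ge3$. Then $f=f_0/\mu$, $F=F_0/\mu$ and $\beta=1/(6\mu)$, where
$$
f_0=u-\sin u,\qquad F_0=\tfrac12u^2-1+\cos u .
$$
Clearly $0\le f'\le2/\mu$.

The second condition in \eqref{adm} follows from $2F_0\le3s^2/(36+s)$, where $s=u^2$. For $s\ge18$ this holds because $2F_0\le s$. For $s\le18$, use
$$
2F_0\le\frac{s^2}{12}-\frac{s^3}{360}+\frac{s^4}{20160}\qquad\text{and}\qquad(56-s)(36+s)\ge1680 .
$$

The third condition follows from $4F_0-uf_0\ge\frac1{10}f_0^2$. To prove this, note that
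$$
5\,\frac d{du}\Bigl[4F_0-uf_0-\tfrac1{10}f_0^2\Bigr]=(9+6\cos u)\Bigl[u-\frac{\sin u\,(14+\cos u)}{9+6\cos u}\Bigr].
$$
The last bracket vanishes at $u=0$ and has derivative $6(1-\cos u)^3/(9+6\cos u)^2\ge0$. So the even function $4F_0-uf_0-\frac1{10}f_0^2$ is non-decreasing on $[0,\infty)$, and it vanishes at the origin.

\begin{thebibliography}{99}

\bibitem{AEFFH} M. A. Amin, R. Easther, H. Finkel, R. Flauger, and M. P. Hertzberg, \emph{Oscillons after inflation}, Phys. Rev. Lett. \textbf{108} (2012), 241302.

\bibitem{BL} H. Brezis and E. Lieb, \emph{A relation between pointwise convergence of functions and convergence of functionals}, Proc. Amer. Math. Soc. \textbf{88} (1983), 486--490.

\bibitem{Cheng} X. Cheng, \emph{Scattering for the mass super-critical perturbations of the mass critical nonlinear Schr\"odinger equations}, Illinois J. Math. \textbf{64} (2020), 21--48.

\bibitem{CGM} X. Cheng, Z. Guo, and S. Masaki, \emph{Scattering for the mass-critical nonlinear Klein--Gordon equations in three and higher dimensions}, Vietnam J. Math. \textbf{51} (2023).

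\bibitem{Dodson} B. Dodson, \emph{Global well-posedness and scattering for the mass critical nonlinear Schr\"odinger equation with mass below the mass of the ground state}, Adv. Math. \textbf{285} (2015), 1589--1618.

\bibitem{FFHL} G. Fodor, P. Forg\'acs, Z. Horv\'ath, and \'A. Luk\'acs, \emph{Small amplitude quasibreathers and oscillons}, Phys. Rev. D \textbf{78} (2008), 025003.

\bibitem{FFHM} G. Fodor, P. Forg\'acs, Z. Horv\'ath, and M. Mezei, \emph{Radiation of scalar oscillons in 2 and 3 dimensions}, Phys. Lett. B \textbf{674} (2009), 319--324.

\bibitem{GS} M. Gleiser and A. Sornborger, \emph{Long-lived localized field configurations in small lattices: application to oscillons}, Phys. Rev. E \textbf{62} (2000), 1368--1374.

\bibitem{IMN} S. Ibrahim, N. Masmoudi, and K. Nakanishi, \emph{Scattering threshold for the focusing nonlinear Klein--Gordon equation}, Anal. PDE \textbf{4} (2011), 405--460.

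\bibitem{IIO} M. Ikeda, T. Inui, and M. Okamoto, \emph{Scattering for the one-dimensional Klein--Gordon equation with exponential nonlinearity}, J. Hyperbolic Differ. Equ. \textbf{17} (2020), 295--354.

\bibitem{KM} C. E. Kenig and F. Merle, \emph{Global well-posedness, scattering and blow-up for the energy-critical focusing non-linear wave equation}, Acta Math. \textbf{201} (2008), 147--212.

\bibitem{KKSV} R. Killip, S. Kwon, S. Shao, and M. Visan, \emph{On the mass-critical generalized KdV equation}, Discrete Contin. Dyn. Syst. \textbf{32} (2012), 191--221.

\bibitem{KSV} R. Killip, B. Stovall, and M. Visan, \emph{Scattering for the cubic Klein--Gordon equation in two space dimensions}, Trans. Amer. Math. Soc. \textbf{364} (2012), 1571--1631.

\bibitem{Nakanishi} K. Nakanishi, \emph{Transfer of global wellposedness from nonlinear Klein--Gordon equation to nonlinear Schr\"odinger equation}, Hokkaido Math. J. \textbf{37} (2008), 749--771.

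\bibitem{Strichartz} R. S. Strichartz, \emph{Restrictions of Fourier transforms to quadratic surfaces and decay of solutions of wave equations}, Duke Math. J. \textbf{44} (1977), 705--714.

\bibitem{Weinstein} M. I. Weinstein, \emph{Nonlinear Schr\"odinger equations and sharp interpolation estimates}, Comm. Math. Phys. \textbf{87} (1983), 567--576.

\end{thebibliography}

\end{document}
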